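\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Compact manifolds with harmonic curvature]{A note on compact Riemannian manifolds with harmonic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C25; Secondary 58J55}
\keywords{harmonic curvature, Codazzi tensor, warped product}

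\begin{abstract}
The known compact Riemannian manifolds with harmonic curvature are built from Einstein metrics, conformally flat metrics and two kinds of warped products. We show that this list is incomplete in every dimension $n\geq 5$. For any $p\geq 1$ and any compact Einstein manifolds $F_1,\ldots,F_m$ of positive scalar curvature, we construct an $m$-parameter family of non-Einstein metrics with harmonic curvature and restricted holonomy $\SO(n)$ on $S^p\times F_1\times\dots\times F_m$. They lie outside the list as soon as $p\geq 3$ or $m\geq 2$. We also prove that positivity of the scalar curvature of the fibres is necessary, over any compact base.
\end{abstract}

\maketitle

\section{Introduction}\noindent
A Riemannian manifold $(M^n,g)$ has \emph{harmonic curvature} if its curvature tensor is divergence free, that is, if the Levi-Civita connection solves the Yang-Mills equation. By the second Bianchi identity this holds precisely when the Ricci tensor is a Codazzi tensor,
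\[
(\nabla_X\Ric)(Y,Z)\ =\ (\nabla_Y\Ric)(X,Z).
\]
The scalar curvature is then constant. We refer to \cite[Ch.~16]{Besse} for the general theory. All manifolds in this note are connected and without boundary.

Einstein metrics, locally conformally flat metrics of constant scalar curvature, and products of these have harmonic curvature \cite{Gray}. The equation is overdetermined, and on compact manifolds it is often rigid. The Ricci tensor is parallel if the sectional curvature is non-negative \cite{BergerEbin}, and J.-P.~Bourguignon proved that an oriented $4$-manifold with harmonic curvature and non-zero signature is Einstein \cite{Bourguignon}.

Further compact examples are due to A.~Derdzi\'nski. They are locally warped products $g_B+\varphi^2g_F$ with an Einstein fibre $F$, the base being a circle \cite{D80}, \cite{D82} or a surface on which $\varphi^{-2}g_B$ is hyperbolic \cite{D88}. The second construction also makes sense over hyperbolic manifolds of higher dimension. The metric is then conformal to a product whose Weyl tensor $W$ is that of $F$, so $W$ is annihilated by all vectors tangent to the base. Much later, A.~Derdzi\'nski and P.~Piccione studied warped products over compact surfaces systematically. By bifurcation from product metrics they found a further class of them, which includes examples over $S^2$ \cite{DP22}. They also described metrics with many warping functions and one-dimensional fibres, some of which are complete but non-compact \cite{DP20}. Thus, to our knowledge, every compact example in the literature is locally a product of spaces of the following four types:
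\begin{enumerate}
\item[(a)] Einstein manifolds;
\item[(b)] locally conformally flat manifolds;
\item[(c)] warped products with Einstein fibre over a base of dimension at most two;
\item[(d)] warped products with Einstein fibre such that $W(X,\cdot,\cdot,\cdot)=0$ for all $X$ tangent to the base.
\end{enumerate}
The first question in any attempt at a classification is whether this list is complete.

\medskip\noindent
We answer this question in the negative for all $n\geq 5$. Given $p\geq 1$ and compact Einstein manifolds $F_1,\ldots,F_m$ of positive scalar curvature, we obtain an $m$-parameter family of pairwise non-homothetic metrics with harmonic curvature and restricted holonomy $\SO(n)$ on $S^p\times F_1\times\dots\times F_m$. If $p\geq 3$ or $m\geq 2$, they are of none of the four types (Theorem \ref{main}). The smallest such examples live on $S^3\times S^2$ and $S^1\times S^2\times S^2$. The idea of bifurcating from a product is taken from \cite{DP22}, where the base is a surface and there is one fibre. Two facts allow us to remove both restrictions. Over a rotationally symmetric base of any dimension, the Bianchi identity reduces the equations to a determined system. Moreover, the equation belonging to the $i$-th fibre is divisible by the amplitude of the $i$-th warping function, so that all $m$ amplitudes can be prescribed independently.

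\section{The case of an arbitrary base}\noindent
Fix a Riemannian manifold $(B^p,g_B)$, functions $u_1,\ldots,u_m$ on $B$, and Einstein manifolds $(F_i,g_i)$ of dimension $d_i$ with $\Ric^{g_i}=\rho_i\,g_i$. We equip $M^n=B\times F_1\times\dots\times F_m$ with the metric
\begin{equation}\label{metric}
g\ =\ g_B+\sum_{i=1}^m e^{2u_i}g_i ,
\end{equation}
and we put
\[
\Phi\ :=\ \sum_{j=1}^m d_j\,u_j,\qquad Q\ :=\ \sum_{j=1}^m d_j\,du_j\otimes du_j .
\]
Derivatives and norms of tensors on $B$ refer to $g_B$. We write $\Delta=\tr\nabla^2$ for functions as well as for $1$-forms. For a function $\Psi$, the operator $\Delta_\Psi:=\Delta+\nabla_{\nabla\Psi}$ is symmetric with respect to the measure $e^\Psi d\vol_B$.

Let $X,Y,Z$ be vector fields on $B$ and $U,V$ vector fields on $F_i$. The Koszul formula shows that $\nabla_XY$ is the covariant derivative of $g_B$ and that
\[
\nabla_XU\ =\ \nabla_UX\ =\ du_i(X)\,U,\qquad \nabla_UV\ =\ \nabla^{g_i}_UV-g(U,V)\,\nabla u_i .
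\]
A vector field on one fibre is parallel in the directions of any other fibre. By the usual formulas for warped products \cite[Ch.~9]{Besse}, the Ricci tensor of $g$ is block diagonal. It is equal to $S$ on $TB$ and to $\lambda_i\,g$ on $TF_i$, where
\begin{equation}\label{ricci}
S\ =\ \Ric^{g_B}-\nabla^2\Phi-Q,\qquad \lambda_i\ =\ \rho_i\,e^{-2u_i}-\Delta_\Phi u_i .
\end{equation}
In particular, $\Scal^g=\tr S+\sum d_i\lambda_i$. We introduce the following $1$-forms on $B$,
\begin{equation}\label{Ei}
E_i\ :=\ d\lambda_i+\lambda_i\,du_i-S(\nabla u_i,\cdot).
\end{equation}

\begin{prop}\label{codazzi}
The metric \eqref{metric} has harmonic curvature if and only if $S$ is a Codazzi tensor on $(B,g_B)$ and $E_1=\dots=E_m=0$. Moreover, every metric of the form \eqref{metric} satisfies
\begin{equation}\label{bianchi}
\dv S-d\tr S\ =\ \sum_{i=1}^m d_i\,E_i-\frac12\,d\,\Scal^g .
\end{equation}
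\end{prop}

\begin{proof}
The formulas for the connection give
\begin{align*}
(\nabla_X\Ric)(Y,Z)\ &=\ (\nabla_XS)(Y,Z),\\
(\nabla_X\Ric)(U,V)\ &=\ d\lambda_i(X)\,g(U,V),\\
(\nabla_U\Ric)(X,V)\ &=\ \big(S(\nabla u_i,X)-\lambda_i\,du_i(X)\big)\,g(U,V).
\end{align*}
Up to the symmetry of $\Ric$, all other components of $\nabla\Ric$ vanish. This proves the first claim. Taking the trace, we obtain
\[
\dv\Ric\ =\ \dv S+\sum_i d_i\,(d\lambda_i-E_i)\ =\ \dv S-d\tr S+d\,\Scal^g-\sum_i d_i\,E_i ,
\]
and \eqref{bianchi} is the identity $2\dv\Ric=d\,\Scal^g$.
\end{proof}

\noindent
The curvature of the base can be eliminated from $E_i$. This yields a restriction on the fibres which, for one fibre over a surface, is contained in \cite{DP22}.

\begin{thm}\label{positive}
Suppose that $B$ is compact and that the metric \eqref{metric} has harmonic curvature. If $u_i$ is not constant, then $\rho_i>0$.
\end{thm}

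\begin{proof}
We drop the index $i$. Bochner's formula reads
\[
d(\Delta_\Phi u)\ =\ \Delta_\Phi(du)-(\Ric^{g_B}-\nabla^2\Phi)(\nabla u,\cdot).
\]
Together with \eqref{ricci} and \eqref{Ei}, it gives
\[
-E\ =\ \Delta_\Phi(du)+(\Delta_\Phi u)\,du+\rho\,e^{-2u}du-Q(\nabla u,\cdot).
\]
For the function $\varphi:=e^u$, the Leibniz rule yields
\[
\Delta_{\Phi-2u}(d\varphi)\ =\ e^u\big(\Delta_\Phi(du)+(\Delta_\Phi u)\,du-|du|^2du\big).
\]
Hence $E=0$ is equivalent to
\[
-\Delta_{\Phi-2u}(d\varphi)+Q(\nabla\varphi,\cdot)-|du|^2d\varphi\ =\ \rho\,e^{-2u}d\varphi .
\]
We take the scalar product with $d\varphi$ and integrate,
\[
\int_B\big(|\nabla^2\varphi|^2+Q(\nabla\varphi,\nabla\varphi)-|du|^2|d\varphi|^2\big)\,e^{\Phi-2u}\ =\ \rho\int_B|d\varphi|^2e^{\Phi-4u}.
\]
Since $Q\geq du\otimes du$, we have $Q(\nabla\varphi,\nabla\varphi)\geq|du|^2|d\varphi|^2$. A non-constant function on a compact manifold has non-zero Hessian, so the left hand side is positive.
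\end{proof}

\section{The case of a rotationally symmetric base}\noindent
From now on $B$ is the sphere $S^p\subset\R^p\times\R$, $p\geq 1$. We assume that $g_B$ and all $u_i$ are invariant under the group $\Or(p)$, whose two fixed points we call the poles. In this situation the Codazzi equation for $S$ can be replaced by a scalar equation.

\begin{prop}\label{reduction}
Suppose that $E_1=\dots=E_m=0$. If $p\geq 2$, suppose in addition that $\Scal^g$ is constant. Then $g$ has harmonic curvature.
\end{prop}

\begin{proof}
By Proposition \ref{codazzi}, we have to show that $S$ is a Codazzi tensor. For $p=1$ there is nothing to prove. For $p\geq2$ we write, away from the poles,
\[
g_B\ =\ dt^2+a(t)^2g_{S^{p-1}},\qquad S\ =\ \alpha(t)\,dt^2+\beta(t)\,a(t)^2g_{S^{p-1}} .
\]
The computation in the proof of Proposition \ref{codazzi} applies to this warped product over an interval. It shows that $S$ is a Codazzi tensor if and only if the function
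\[
\gamma\ :=\ \beta'+(\beta-\alpha)\,a'/a
\]
vanishes, and that $\dv S-d\tr S=-(p-1)\,\gamma\,dt$. The latter $1$-form is zero by \eqref{bianchi}. The Codazzi equation extends to the poles by continuity.
\end{proof}

\noindent
We shall solve these equations in spaces of tensors that are invariant under the slightly larger group $K:=\Or(p)\times\Or(1)$. Let $g_0$ be the round metric of radius one and $\Delta_0$ its Laplacian. The eigenvalues of $-\Delta_0$ on $K$-invariant functions are
\[
\mu_l\ =\ l\,(l+p-1),\qquad l=0,2,4,\ldots .
\]
Each of them is simple, and the corresponding eigenfunction does not vanish at the poles. The number $p$ is not among them. Fix $0<\theta<1$, and denote by $\cC^k$ the Banach algebra of $K$-invariant functions of H\"older class $C^{k,\theta}$ and by $\Omega$ the space of $K$-invariant $1$-forms of class $C^{0,\theta}$.

\begin{lem}\label{linear}
The operator $\Delta_0+p:\cC^3\to\cC^1$ is an isomorphism. Let $Y\neq0$ be an invariant eigenfunction for $\mu_l$ with $l\geq 2$, and let $\cZ\subset\cC^3$ be the $L^2$-orthogonal complement of $1$ and $Y$. Then
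\[
\cZ\times\R\longrightarrow\Omega,\qquad (z,r)\longmapsto d\big((\Delta_0+\mu_l)z+rY\big),
\]
is an isomorphism as well.
\end{lem}

\begin{proof}
By Schauder theory and the description of the spectrum, $\Delta_0+p$ is an isomorphism, and $(z,r)\mapsto(\Delta_0+\mu_l)z+rY$ maps $\cZ\times\R$ isomorphically onto the space of functions in $\cC^1$ with mean value zero. An element of $\Omega$ vanishes at the poles, and elsewhere it has the form $w(t)\,dt$, where $t$ is the round distance from a pole. It is therefore the differential of a unique function in $\cC^1$ with mean value zero.
\end{proof}

\section{A family of metrics on $S^p\times F_1\times\dots\times F_m$}

\subsection{Construction}
Let $F_1,\ldots,F_m$ be compact Einstein manifolds of positive scalar curvature; in particular, $d_i\geq2$. By rescaling $g_i$ we can give $\rho_i$ any positive value, and we treat these numbers as unknowns. Choose even integers $2\leq l_1<\dots<l_m$. Let $Y_i$ be the invariant eigenfunction for $\mu_{l_i}$ that equals $1$ at the poles, and let $\cZ_i$ be the corresponding space from Lemma \ref{linear}. We set
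\[
\rho_0^*\ :=\ p-1,\qquad \rho_i^*\ :=\ \mu_{l_i}-(p-1)\quad(1\leq i\leq m).
\]
Since $\mu_2=2p+2$, these numbers satisfy
\begin{equation}\label{order}
0\ \leq\ \rho_0^*\ <\ \rho_1^*\ <\ \dots\ <\ \rho_m^* .
\end{equation}
Denote by $g_*$ the product of $g_0$ and the metrics $g_i$ with Einstein constants $\rho_i^*$. For a parameter $\eps=(\eps_1,\ldots,\eps_m)\in\R^m$, we look for a metric \eqref{metric} with
\[
g_B\ =\ e^{2f}g_0,\qquad u_i\ =\ \eps_i\,v_i,\qquad f\in\cC^3,\quad v_i\in Y_i+\cZ_i .
\]
If $p=1$, we put $f=0$. Formula \eqref{ricci} becomes $\lambda_i=\rho_i+\eps_i\nu_i$, where
\[
\nu_i\ :=\ \rho_i\sum_{k\geq1}\frac{(-2v_i)^k\,\eps_i^{k-1}}{k!}\ -\ \Delta_\Phi v_i\ \in\ \cC^1 .
\]
Consequently $E_i=\eps_i\,G_i$ with
\[
G_i\ :=\ d\nu_i+\lambda_i\,dv_i-S(\nabla v_i,\cdot)\ \in\ \Omega .
\]
Dividing by the amplitude is the device of Crandall and Rabinowitz \cite{CR}; here it can be done for each fibre separately. For $p\geq2$ we add the function
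\[
G_0\ :=\ \Scal^g-p(p-1)-\sum_{i=1}^m d_i\,\rho_i\ \in\ \cC^1 .
\]
All these expressions are smooth maps of the variables $(\eps,f,v_1,\rho_1,\ldots,v_m,\rho_m)$, because they are composed of derivatives, products and entire power series.

\begin{prop}\label{existence}
For $\eps$ near $0$, the equations $G_i=0$ have a solution $(f,v_i,\rho_i)$ that depends smoothly on $\eps$ and equals $(0,Y_i,\rho_i^*)$ at $\eps=0$. The resulting metric $g_\eps$ is smooth and has harmonic curvature.
\end{prop}

\begin{proof}
For $\eps=0$ we have $G_0=\Scal(e^{2f}g_0)-p(p-1)$. This does not involve $v_i$ or $\rho_i$, it vanishes at $f=0$, and its differential there is
\[
\dot f\ \longmapsto\ -2(p-1)(\Delta_0+p)\dot f .
\]
For $\eps=0$ and $f=0$ we have $S=(p-1)g_0$, $\lambda_i=\rho_i$ and $\nu_i=-2\rho_iv_i-\Delta_0v_i$, hence
\[
G_i\ =\ -\,d\big(\Delta_0v_i+(\rho_i+p-1)\,v_i\big)\qquad(1\leq i\leq m).
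\]
This involves only $(v_i,\rho_i)$, it vanishes at $(Y_i,\rho_i^*)$, and its differential there is
\[
(z,r)\ \longmapsto\ -\,d\big((\Delta_0+\mu_{l_i})z+rY_i\big).
\]
Thus the differential of the whole system with respect to the unknowns is block triangular, and its diagonal blocks are isomorphisms by Lemma \ref{linear}. For $p=1$ the block belonging to $f$ and $G_0$ is absent. The implicit function theorem provides the solution.

Suppose now that $f$ and all $u_i$ belong to $\cC^k$ for some $k\geq3$. The equation $E_i=0$ shows that $d\lambda_i$ is of class $C^{k-2,\theta}$, so $\lambda_i\in\cC^{k-1}$. By \eqref{ricci} and elliptic regularity, $u_i\in\cC^{k+1}$. If $p\geq2$, then
\[
\Scal^{g_B}\ =\ \Scal^g+\Delta\Phi+\tr Q-\sum_i d_i\lambda_i\ \in\ \cC^{k-1},
\]
since $\Scal^g$ is constant, and therefore $f\in\cC^{k+1}$. By induction $g_\eps$ is smooth. It has harmonic curvature by Proposition \ref{reduction}.
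\end{proof}

\subsection{Holonomy, Ricci tensor and Weyl tensor of $g_\eps$}
In what follows, $\eps$ lies in a cube $(0,\delta)^m$, and we decrease $\delta>0$ finitely many times. As $\eps\to0$, the metrics $g_\eps$ converge to $g_*$ in $C^3$, so their curvature tensors converge uniformly.

\begin{lem}\label{holonomy}
The holonomy algebra of $g_\eps$ is $\so(n)$.
\end{lem}

\begin{proof}
At a pole, $\Or(p)$-invariance implies $du_i=0$ and $e^{-u_i}\nabla^2e^{u_i}=c_i\,g_B$ with $p\,c_i=\eps_i\,\Delta v_i$. There $\Delta v_i$ is close to $-\mu_{l_i}$, so $c_i\neq0$. For $X\in TB$ and $U\in TF_i$, the curvature operator of \eqref{metric} maps $X\wedge U$ to $-e^{-u_i}(\nabla_X\nabla e^{u_i})\wedge U$. At a point over a pole, the holonomy algebra therefore contains $X\wedge U$ for all $X\in TB$ and all $U\perp TB$. These elements generate $\so(n)$.
\end{proof}

\begin{lem}\label{eigenvalues}
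At every point, $\lambda_1<\dots<\lambda_m$ and all eigenvalues of $S$ are smaller than $\lambda_1$. If $p\geq2$, the Ricci tensor of $g_\eps$ is positive, and at some point it has $m+2$ distinct eigenvalues, with multiplicities $1,\,p-1,\,d_1,\ldots,d_m$.
\end{lem}

\begin{proof}
The inequalities and the positivity follow from \eqref{order} by continuity. Let $p\geq2$ and assume that $S=\alpha\,g_B$ everywhere. The Codazzi equation forces $\alpha$ to be constant, and then $E_i=0$ says that $b_i:=e^{u_i}(\lambda_i-\alpha)$ is constant. Since $\Scal^g$ is constant too, so is the function
\[
\sum_j d_j\,b_j\,e^{-u_j}\ =\ \sum_j d_j\,b_j\,(1-\eps_jY_j)+O(|\eps|^2).
\]
Its $L^2(g_0)$-product with $Y_i$ gives $b_i\,\eps_i=O(|\eps|^2)$ for every $i$. But $b_i$ is close to $\rho_i^*-\rho_0^*>0$, so this is impossible for small $\eps\neq0$. Hence there is a point where the radial eigenvalue of $S$ differs from the tangential one.
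\end{proof}

\begin{lem}\label{weyl}
If $(p,m)\neq(1,1)$, the Weyl tensor of $g_\eps$ satisfies $W(X,\cdot,\cdot,\cdot)\neq0$ for every tangent vector $X\neq0$.
\end{lem}

\begin{proof}
The condition is open and $M$ is compact, so it suffices to consider $g_*$. Its Weyl tensor is invariant under the sign change on the tangent space of any one factor. Hence the space of all $X$ with $W(X,\cdot,\cdot,\cdot)=0$ is the sum of its intersections with these tangent spaces. Number the factors by $a=0,\ldots,m$. For unit vectors $X,X'$ tangent to two different factors $a,b$, the sectional curvature vanishes, and thus
\[
W(X,X',X',X)\ =\ -\frac{1}{n-2}\Big(\rho_a^*+\rho_b^*-\frac{\Scal^{g_*}}{n-1}\Big).
\]
If $m\geq2$, then by \eqref{order} there is for each $a$ an index $b\neq a$ for which this is not zero. If $m=1$ and $p\geq2$, the bracket equals $\big((d_1-1)\rho_0^*+(p-1)\rho_1^*\big)/(n-1)>0$.
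\end{proof}

\begin{lem}\label{moduli}
The metrics $g_\eps$, $\eps\in(0,\delta)^m$, are pairwise non-homothetic.
\end{lem}

\begin{proof}
By Lemma \ref{eigenvalues}, the bundles $TF_m,\ldots,TF_1$ are the eigenbundles of the $m$ largest Ricci eigenvalues, in this order. A homothety between two of the metrics therefore preserves each of them. The leaves of $TF_i$ have mean curvature vector $-\nabla u_i$. Consequently the numbers
\[
I_i(\eps)\ :=\ \frac{1}{\Scal^{g_\eps}\cdot\vol(M,g_\eps)}\int_M|du_i|^2\,d\vol_{g_\eps}
\]
agree for homothetic members of the family. We have $I_i=\eps_i^2J_i(\eps)$ with a smooth function $J_i$ that is positive near $0$. The map $\eps\mapsto(\eps_1\sqrt{J_1},\ldots,\eps_m\sqrt{J_m})$ has an invertible differential at $0$, so it is injective near $0$.
\end{proof}

\noindent
We can now compare $g_\eps$ with the list in the introduction. Let $p\geq3$ or $m\geq2$. By Lemma \ref{holonomy} the metric is not locally a product, and by Lemma \ref{eigenvalues} it is not of type (a). Lemma \ref{weyl} excludes the types (b) and (d). A metric of type (c) has at every point a Ricci eigenvalue of multiplicity at least $n-2$. If $m\geq2$, all multiplicities of $g_\eps$ are at most $\max(p,d_1,\ldots,d_m)\leq n-3$. If $m=1$ and $p\geq3$, there is a point where they are $1$, $p-1$ and $d_1$, and again none exceeds $n-3$. We have proved the following result.

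\begin{thm}\label{main}
Let $p,m\geq1$, and let $F_1,\ldots,F_m$ be compact Einstein manifolds of positive scalar curvature. Then $M^n=S^p\times F_1\times\dots\times F_m$ carries an $m$-parameter family of pairwise non-homothetic metrics with harmonic curvature, non-parallel Ricci tensor and restricted holonomy group $\SO(n)$. The bundles $TF_i$ are eigenbundles of the Ricci tensor for $m$ distinct eigenvalues, and the Ricci curvature is positive if $p\geq2$. If $p\geq3$ or $m\geq2$, these metrics are of none of the types {\rm(a)--(d)}.
\end{thm}

\noindent
Here the Ricci tensor is not parallel because the holonomy is irreducible and the metric is not Einstein. Combining the construction with Theorem \ref{positive}, we obtain an exact description of the admissible fibres.

\begin{cor}
Compact Einstein manifolds $F_1,\ldots,F_m$ occur, up to scaling, as the fibres of a compact manifold \eqref{metric} with harmonic curvature and non-constant functions $u_1,\ldots,u_m$ if and only if all of them have positive scalar curvature. In that case they occur over a base of any dimension $p\geq1$.
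\end{cor}

\begin{cor}
For every $n\geq5$, the simply connected manifold $S^3\times S^{n-3}$ carries uncountably many non-homothetic irreducible metrics with harmonic curvature that are of none of the types {\rm(a)--(d)}.
\end{cor}

\noindent
Taking $p=2$ and $F_i=S^2$, we see moreover that the number of multiple Ricci eigenvalues of a compact, simply connected, irreducible manifold with harmonic curvature admits no bound independent of the dimension. In dimensions three and four our construction gives only metrics of type (c), so it does not decide whether the list is complete there.

\end{document}
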